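\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\ph}{\mathsf{h}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\py}{\mathsf{y}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\inact}{\mathbf{0}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\pa}{\parallel}
\newcommand{\proc}[2]{#1[\![\,#2\,]\!]}
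\newcommand{\msg}[3]{\langle #1,#2,#3\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\tp}[1]{\overset{#1}{\longmapsto}}
\newcommand{\play}{\mathsf{play}}
\newcommand{\players}{\mathsf{players}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\rr}{\mathsf{rr}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\rn}[1]{\textup{\textsc{[#1]}}}

\title{Complete Global Types for Asynchronous Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagnino, Giannini and Dezani-Ciancaglini proved that an asynchronous multiparty session has progress if it has a bounded and balanced deconfined global type. We determine when the converse holds and how to restore it when it fails. Bounded and balanced types capture all sessions with progress on a communication topology exactly when the topology is a forest. We replace the two conditions by a weaker one, fairness, and prove Subject Reduction, Session Fidelity and Progress. Fair types are complete for two participants, and for stars, rings and further topologies of any size. With three participants, no condition ensuring Subject Reduction makes the original syntax complete. Once inputs in types may carry a default branch, an arbitrary session has progress if and only if it has a fair type. We also show that progress is $\Pi^0_2$-complete, and that standard global types with precise asynchronous subtyping are incomplete, in contrast with the synchronous case.
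\end{abstract}

\section{Introduction}

A \emph{multiparty session}~\cite{HYC16} is a parallel composition of participants exchanging labelled messages, and a \emph{global type} describes their protocol as a whole. A type system relating the two should satisfy Subject Reduction and Session Fidelity, which say that a session and its type can follow each other's moves. Its main purpose is to guarantee \emph{Progress}: no participant waits forever and no message stays unread forever. The best one can then hope for is \emph{completeness}, namely that every session with progress has a type.

For synchronous communications completeness has been achieved~\cite{GHH21,PY26}. In particular, Pischke and Yoshida~\cite{PY26} build a global type for any live session by scheduling its participants in turn until a state repeats. With asynchronous communications the queue is unbounded, so states need not repeat. Here typability has been enlarged in two ways. One keeps standard global types and compares processes with their projections by an undecidable asynchronous subtyping~\cite{GPPSY21,BCZ17,LY17,PMY25}. The other splits each communication of a global type into an output and an input~\cite{CDG21}. The \emph{deconfined} global types of Dagnino, Giannini and Dezani-Ciancaglini~\cite{DGD23} follow this second way. Their main theorem states that a typed session has progress if its type is \emph{bounded} and is \emph{balanced} with respect to the queue. As far as we know, neither approach has been proved complete for progress, and this is also true of the later systems~\cite{BDL24,BD26}.

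In this paper we turn the theorem of~\cite{DGD23} into an equivalence. We replace boundedness and balancing by a weaker condition, \emph{fairness}, which only inspects the branches of a type that the queue can select. We also allow an input in a type to carry a \emph{default} branch, followed when the channel is empty. Processes are unchanged. Types without defaults, which are those of~\cite{DGD23}, are called \emph{plain}. Our results are the following.
\begin{itemize}
\item A session has progress if and only if it has a fair type, and it suffices to consider one type computed from its network (Theorem~\ref{thm:complete}).
\item Fair plain types are complete for a large class of communication topologies, including all sessions with two participants (Theorem~\ref{thm:slack}). Bounded and balanced plain types are complete exactly for forests (Theorem~\ref{thm:forest}).
\item Defaults are necessary from three participants on, whatever well-formedness condition is used to ensure Subject Reduction (Theorem~\ref{thm:three} and Remark~\ref{rem:any}).
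\item Progress is $\Pi^0_2$-complete, so a complete system cannot rely on a co-semidecidable condition such as balancing (Theorem~\ref{thm:pi2}).
\item Fair types accept strictly more sessions than standard global types with precise asynchronous subtyping (Theorem~\ref{thm:sub}). Hence the completeness theorem of~\cite{PY26} does not extend to asynchronous communications.
\end{itemize}

Our \emph{running example} shows that the conditions of~\cite{DGD23} already exclude simple two-party protocols. A client $\pp$ submits jobs, labelled $a$, to a worker $\q$, who answers each of them. After each answer the client either submits two more jobs, or sends the end marker $e$ and collects the outstanding answers. Writing $\q!$ for an output to $\q$ and $\q?$ for an input from $\q$, the client $P$ and the worker $Q$ are
\[
P=\q!a;\q?a;\q!\{a;P,\ e;D\}\qquad D=\q?\{a;D,\ e\}\qquad Q=\pp?\{a;\pp!a;Q,\ e;\pp!e\}.
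\]
This session has progress, and the number of outstanding jobs is unbounded. It has the type
\[
\G=\pp\q!a;\pp\q?a;\q\pp!a;\q\pp?a;\pp\q!\{a;\pp\q?a;\q\pp!a;\G,\ \ e;\pp\q?e;\q\pp!e;\G'\}
\qquad \G'=\q\pp?\{a;\G',\ e\},
\]
where $\pp\q!$ and $\pp\q?$ denote an output and an input on the channel from $\pp$ to $\q$. Executions reach $\G'$ with $a^ne$ in the queue, for arbitrary $n$, and then read all these messages. So $\G$ is fair. It is not balanced, because balancing asks \emph{every} path of $\G'$ to read the whole queue, including the path that reads $e$ at once. We shall see that no other bounded and balanced type exists for this session.

\subsubsection*{Outline}
Section~\ref{sec:calculus} recalls the calculus and describes progress independently of scheduling. Section~\ref{sec:types} presents the type system and proves Session Fidelity. Section~\ref{sec:fair} introduces fairness and proves Subject Reduction, Progress and Completeness. Plain types are studied in Section~\ref{sec:plain}. Section~\ref{sec:limits} contains the impossibility results, and Section~\ref{sec:related} discusses related and future works.

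\section{Sessions and their Progress}\label{sec:calculus}

We use the calculus of~\cite{DGD23}. Participants are ranged over by $\pp,\q,\pr,\dots$ and labels by $\la$. A term is \emph{regular} if it is a possibly infinite tree with finitely many distinct subterms. In every choice the index set is finite and non-empty, and the labels are distinct. We drop the braces of singleton choices and trailing terminated terms.

\begin{definition}[Sessions]
\emph{Processes} are the regular terms generated by
\[
P::=\inact\mid \q!\{\la_i;P_i\}_{i\in I}\mid \q?\{\la_i;P_i\}_{i\in I}.
\]
A \emph{network} $\N=\proc{\pp_1}{P_1}\pa\cdots\pa\proc{\pp_n}{P_n}$ assigns processes to distinct participants, none of which addresses itself. Networks are taken up to permutations and up to components $\proc\pp\inact$. The set $\players(\N)$ contains the participants whose process is not $\inact$. A \emph{channel} $\pp\q$ is an ordered pair of distinct participants. A \emph{queue} $\M$ is a finite sequence of messages $\msg\pp\la\q$. We write $\M(c)$ for the word of labels on channel $c$, and we identify queues having the same word on each channel. A \emph{session} is a pair $\N\pa\M$.
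\end{definition}

Sessions move by the following rules, where $h\in I$:
\begin{align*}
\proc\pp{\q!\{\la_i;P_i\}_{i\in I}}\pa\N\pa\M&\tr{\pp\q!\la_h}\proc\pp{P_h}\pa\N\pa\M\cdot\msg\pp{\la_h}\q\\
\proc\q{\pp?\{\la_i;Q_i\}_{i\in I}}\pa\N\pa\msg\pp{\la_h}\q\cdot\M&\tr{\pp\q?\la_h}\proc\q{Q_h}\pa\N\pa\M
\end{align*}
The labels of transitions are \emph{communications}, ranged over by $\beta$. Their players are $\play(\pp\q!\la)=\pp$ and $\play(\pp\q?\la)=\q$. A participant is \emph{enabled} if it is the player of some transition. An enabled participant stays enabled until it moves. A session is \emph{terminated} if it has no players and its queue is empty.

In a \emph{lockstep} transition each enabled participant performs one communication, and at least one participant is enabled. A sequence of lockstep transitions is \emph{complete} if it is infinite or cannot be extended.

\begin{definition}[Progress~\cite{DGD23}]
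A session has \emph{progress} if every session $S$ reachable from it by lockstep transitions satisfies:
\begin{enumerate}
\item $S$ is terminated or has a transition;
\item each participant whose process in $S$ is an input performs that input in every complete lockstep sequence from $S$;
\item each message at the head of a channel of $S$ is read in every complete lockstep sequence from $S$.
\end{enumerate}
\end{definition}

We need to compare different schedulings. A \emph{computation} $\sigma$ is a finite or infinite sequence of transitions. The \emph{history} $\sigma|\pp$ is the sequence of its communications with player $\pp$.

\begin{definition}
A computation is \emph{just} if every participant that is enabled at some point moves afterwards. It is \emph{successful} if each history is infinite or leads the process to $\inact$, and each message in the initial queue or sent during the computation is read.
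\end{definition}

Successful computations and complete lockstep sequences are just. Adding or removing a finite prefix affects neither justness nor success. For a fixed initial session, success depends only on the histories, since these determine the numbers of outputs and inputs on each channel.

An \emph{oracle} for a network selects a label for each participant and each finite history that leads its process to an output choice. A computation \emph{follows} the oracle if all its outputs use the selected labels. Every computation follows some oracle. Once an oracle is fixed, a session is a Kahn network, and the next lemma is the usual determinacy property~\cite{Kahn74}.

\begin{lemma}\label{lem:kahn}
Let $\sigma$ and $\rho$ start from the same session and follow the same oracle. If $\sigma$ is just, then $\rho|\pp$ is a prefix of $\sigma|\pp$ for every $\pp$.
\end{lemma}
\begin{proof}
It suffices to treat finite $\rho$, by induction on its length. Let $\rho=\rho'\beta$ and $\pp=\play(\beta)$. By induction, $\sigma$ reaches a point where the history of $\pp$ is $\rho'|\pp$. If $\beta$ is an output, $\pp$ is enabled at that point. Otherwise $\beta$ reads the $k$-th message of some channel, counting those in the initial queue. This message is initial or is sent in $\rho'$, so by induction it is also the $k$-th message of that channel in $\sigma$. Hence $\pp$ is enabled in $\sigma$ once the message is present. In both cases $\pp$ has a next communication in $\sigma$, by justness. Its label is fixed by the oracle or by the message, so it is $\beta$.
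\end{proof}

\begin{proposition}\label{prop:progress}
The following are equivalent for a session $S$.
\begin{enumerate}
\item $S$ has progress.
\item Every just computation from $S$ is successful.
\item Every oracle is followed by a successful computation from $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(3)$. Take a complete lockstep sequence following the oracle. A participant cannot stop at an output, where it is enabled, nor at an input, by progress. If some message were never read, one would stay forever at the head of its channel, against progress.

$(3)\Rightarrow(2)$. Given a just computation, take a successful one following the same oracle. Lemma~\ref{lem:kahn}, applied in both directions, shows that they have the same histories.

$(2)\Rightarrow(1)$. A complete lockstep sequence from a session reachable from $S$ is a suffix of a just computation from $S$. So it is successful, which gives the three conditions.
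\end{proof}

\begin{corollary}\label{cor:stable}
Progress is preserved by transitions. In a session with progress, a participant waiting on a non-empty channel is enabled.
\end{corollary}
\begin{proof}
Condition (2) above is preserved by transitions. A participant that does not accept the head of the channel it waits on can never move.
\end{proof}

\section{A Type System with Defaults}\label{sec:types}

In this section we add default branches to the types of~\cite{DGD23}, extend the typing rules and the transition system, and prove Session Fidelity.

\begin{definition}[Global types]
\emph{Global types} are the regular terms generated by
\[
\G::=\End\mid\pp\q!\{\la_i;\G_i\}_{i\in I}\mid\pp\q?\{\la_i;\G_i\}_{i\in I}\mid\pp\q?\{\la_i;\G_i\}_{i\in I}\triangleright\G_\star .
\]
The type $\G_\star$ is the \emph{default} of the input. A type is \emph{plain} if it contains no defaults. The set $\players(\G)$ contains the players of all communications occurring in $\G$. A \emph{configuration} is a pair $\G\pa\M$.
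\end{definition}

A default does not let $\q$ abandon its input. It tells the type how to describe the other participants while $\q$ is waiting. We write $[\triangleright\,\G_\star]$ for an optional default.

The judgement $\G\vdash\N$ is defined coinductively by the following rules. Each has the side condition that the type and the network in its conclusion have the same players.
\[
\rn{End}\ \ \End\vdash\proc\pp\inact
\qquad\qquad
\rn{Out}\ \ \frac{\G_i\vdash\proc\pp{P_i}\pa\N\quad\forall i\in I}{\pp\q!\{\la_i;\G_i\}_{i\in I}\vdash\proc\pp{\q!\{\la_i;P_i\}_{i\in I}}\pa\N}
\]
\[
\rn{In}\ \ \frac{\G_i\vdash\proc\q{Q_i}\pa\N\quad\forall i\in I\qquad[\,\G_\star\vdash\proc\q{Q}\pa\N\,]}{\pp\q?\{\la_i;\G_i\}_{i\in I}\,[\triangleright\,\G_\star]\vdash\proc\q{Q}\pa\N}
\qquad Q=\pp?\{\la_j;Q_j\}_{j\in J},\ \ I\subseteq J
\]
The bracketed premise is required when the default is present. On plain types this is the system of~\cite{DGD23}, with the condition on players stated for conclusions instead of premises.

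The \emph{top steps} of configurations are the following, where $h\in I$. The last one is silent and has no player.
\begin{align*}
\pp\q!\{\la_i;\G_i\}_{i\in I}\pa\M&\ \tp{\pp\q!\la_h}\ \G_h\pa\M\cdot\msg\pp{\la_h}\q\\
\pp\q?\{\la_i;\G_i\}_{i\in I}\,[\triangleright\,\G_\star]\pa\msg\pp{\la_h}\q\cdot\M&\ \tp{\pp\q?\la_h}\ \G_h\pa\M\\
\pp\q?\{\la_i;\G_i\}_{i\in I}\triangleright\G_\star\pa\M&\ \longmapsto\ \G_\star\pa\M\qquad\text{if $\M(\pp\q)$ is empty}
\end{align*}
A \emph{run} is a maximal sequence of top steps. Suppose $\G\vdash\N$. By the typing rules, a top step $\G\pa\M\tp\beta\G'\pa\M'$ gives a transition $\N\pa\M\tr\beta\N'\pa\M'$ with $\G'\vdash\N'$, and a silent step preserves the typing of $\N$. So every run of $\G\pa\M$ \emph{induces} a computation of $\N\pa\M$. Since Rule \rn{Out} keeps all labels, every oracle is followed by the computation induced by some run.

Transitions of configurations may also take place below the top. They are defined inductively by the following rules, where $m_i=\msg\pp{\la_i}\q$:
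\[
\rn{Top}\ \ \frac{\G\pa\M\tp\beta\G'\pa\M'}{\G\pa\M\tr\beta\G'\pa\M'}
\qquad
\rn{Inside-Def}\ \ \frac{\G_\star\pa\M\tr\beta\G'\pa\M'\qquad\M(\pp\q)\text{ empty}}{\pp\q?\{\la_i;\G_i\}_{i\in I}\triangleright\G_\star\pa\M\tr\beta\G'\pa\M'}
\]
\[
\rn{Inside-Out}\ \ \frac{\G_i\pa\M\cdot m_i\tr\beta\G'_i\pa\M'\cdot m_i\quad\forall i\in I\qquad\play(\beta)\ne\pp}{\pp\q!\{\la_i;\G_i\}_{i\in I}\pa\M\tr\beta\pp\q!\{\la_i;\G'_i\}_{i\in I}\pa\M'}
\]
\[
\rn{Inside-In}\ \ \frac{\G_h\pa\M\tr\beta\G'\pa\M'\qquad h\in I\qquad\play(\beta)\ne\q}{\pp\q?\{\la_i;\G_i\}_{i\in I}\,[\triangleright\,\G_\star]\pa m_h\cdot\M\tr\beta\pp\q?\la_h;\G'\pa m_h\cdot\M'}
\]
For plain types the only change from~\cite{DGD23} is that Rule \rn{Inside-In} discards the branches excluded by the queue. Remark~\ref{rem:sr} explains why this is needed.

\begin{theorem}[Session Fidelity]
If $\G\vdash\N$ and $\G\pa\M\tr\beta\G'\pa\M'$, then $\N\pa\M\tr\beta\N'\pa\M'$ with $\G'\vdash\N'$.
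\end{theorem}
\begin{proof}
By induction on the derivation of the transition. Rule \rn{Top} was treated above. For \rn{Inside-Def} apply the induction hypothesis to $\G_\star\vdash\N$.

For \rn{Inside-Out} we have $\N=\proc\pp{\q!\{\la_i;P_i\}_{i\in I}}\pa\N_0$. By induction,
\[
\proc\pp{P_i}\pa\N_0\pa\M\cdot m_i\tr\beta\proc\pp{P_i}\pa\N_0'\pa\M'\cdot m_i
\qquad\text{and}\qquad \G_i'\vdash\proc\pp{P_i}\pa\N_0',
\]
where $\N_0'$ is determined by $\N_0$ and $\beta$. This transition does not read $m_i$, since otherwise it would leave $\pp\q$ empty. So $\N\pa\M$ can perform $\beta$ as well, and Rule \rn{Out} types the result. Its side condition holds because both sets of players equal $\{\pp\}\cup\players(\N_0')$.

For \rn{Inside-In} we have $\N=\proc\q{Q}\pa\N_0$, and the induction hypothesis applies to $\G_h\vdash\proc\q{Q_h}\pa\N_0$. As $\play(\beta)\ne\q$, the transition is unaffected by replacing $Q_h$ with $Q$ and putting $m_h$ at the head of $\pp\q$. Rule \rn{In} with index set $\{h\}$ types the result, and its side condition holds for the same reason.
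\end{proof}

\section{Taming Types by Fairness}\label{sec:fair}

We now define our well-formedness condition and show that it follows from those of~\cite{DGD23}. We then prove that it characterises progress.

\subsection{Fairness}

\begin{definition}[Fairness]
A configuration is \emph{fair} if, for each of its runs and each configuration $\G'\pa\M'$ on that run,
\begin{enumerate}
\item every player of $\G'$ is the player of a later step of the run, and
\item on every channel that is non-empty in $\M'$ there is a later input of the run.
\end{enumerate}
We call $\G$ a \emph{fair type} of $\N\pa\M$ if $\G\vdash\N$ and $\G\pa\M$ is fair.
\end{definition}

\begin{lemma}\label{lem:fair}
Let $\G\vdash\N$. Then $\G\pa\M$ is fair if and only if all its runs induce successful computations.
\end{lemma}
\begin{proof}
Along a run, each type has the same players as the corresponding network. So condition (1) says that no participant stops at a process other than $\inact$. Since channels are read in order, condition (2) says that every message is read.
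\end{proof}

We restate the conditions of~\cite{DGD23} in terms of runs. Let $\G$ be plain. A \emph{path} of $\G$ is the sequence of communications along a maximal branch of its tree, regardless of any queue. The predicate $\rd(\G,\M)$ is defined inductively:
\begin{itemize}
\item $\rd(\G,\emptyset)$ always holds;
\item $\rd(\pp\q!\{\la_i;\G_i\}_{i\in I},\M)$ holds if $\rd(\G_i,\M)$ for all $i\in I$;
\item $\rd(\pp\q?\{\la_i;\G_i\}_{i\in I},\M)$ holds if $\rd(\G_i,\M^-)$ for all $i\in I$. Here $\M^-$ is $\M$ without the head of $\M(\pp\q)$ if that head is one of the $\la_i$, and is $\M$ otherwise.
\end{itemize}
Induction on this definition gives:
\begin{equation}\label{eq:read}
\text{if $\rd(\G,\M)$, every path of $\G$ has at least $|\M(c)|$ inputs on each channel $c$.}
\end{equation}
The type $\G$ is \emph{bounded} if for each subterm $\G'$ and each $\pp\in\players(\G')$ there is $d$ such that $\pp$ plays among the first $d$ communications of every path of $\G'$. The configuration $\G\pa\M$ is \emph{weakly balanced} if all its finite runs end in $\End\pa\emptyset$. It is \emph{balanced} if, in addition, $\rd(\G',\M')$ holds for every $\G'\pa\M'$ on its runs.

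\begin{proposition}\label{prop:weaker}
Let $\G$ be plain. If $\G$ is bounded and $\G\pa\M$ is balanced, then $\G\pa\M$ is fair. If $\G\pa\M$ is fair, then it is weakly balanced.
\end{proposition}
\begin{proof}
By weak balancing, a run passing through $\G'\pa\M'$ continues along a whole path of $\G'$. Boundedness then gives condition (1), and~\eqref{eq:read} gives condition (2). For the second claim, the last configuration of a finite run has no later steps. By fairness it has no players and no messages.
\end{proof}

\subsection{Soundness and completeness}

The proof of Subject Reduction follows the induction on depth of~\cite{DGD23}, with depth measured along runs instead of paths.

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $\G$ is a fair type of $\N\pa\M$ and $\N\pa\M\tr\beta\N'\pa\M'$, then $\G\pa\M\tr\beta\G'\pa\M'$ for a fair type $\G'$ of $\N'\pa\M'$.
\end{theorem}
\begin{proof}
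Let $\pr=\play(\beta)$. The runs of $\G\pa\M$ form a finitely branching tree, and $\pr$ plays in each of them. By K\"onig's lemma there is a largest number $d$ of steps preceding the first move of $\pr$ in a run. We argue by induction on $d$. Note that top steps preserve fairness.

If $d=0$, either $\G$ is an output of $\pr$ with the same labels as its process, or the top step is the input of $\pr$ reading the head of the channel it waits on. In both cases $\beta$ labels a top step.

If $d>0$, every configuration reached by one top step has a smaller value of $d$. There are three cases.
\begin{itemize}
\item The top step is silent. Apply the induction hypothesis to the default, and then Rule \rn{Inside-Def}.
\item $\G=\pp\q!\{\la_i;\G_i\}_{i\in I}$ with $\pp\ne\pr$. After $\pp$ has sent $m_i$, the session can still perform $\beta$, and it reaches the queue $\M'\cdot m_i$. Apply the induction hypothesis for each $i$, and then Rule \rn{Inside-Out}.
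\item The top step reads $m_h$ and its player is not $\pr$. After this input the session can still perform $\beta$, and it reaches $\M'$ without $m_h$. Apply the induction hypothesis, and then Rule \rn{Inside-In}.
\end{itemize}
In the last two cases $\G'\vdash\N'$ by Session Fidelity, since $\N$ and $\beta$ determine $\N'$. Every run of $\G'\pa\M'$ is one step followed by a run of a fair configuration given by the induction hypothesis. So $\G'\pa\M'$ is fair by Lemma~\ref{lem:fair}.
\end{proof}

\begin{remark}\label{rem:sr}
Rule \rn{Inside-In} of~\cite{DGD23} keeps all branches and requires $\beta$ to be possible in each, although weak balancing constrains only the branch selected by the queue. With that rule, Subject Reduction fails as stated there. Take
\[
\N=\proc\pp{\q!e}\pa\proc\q{\pp?\{a;\pp?e,\ b;\pp?a;\pp?e\}}\qquad
\G=\pp\q?\{a;\G',\ b;\pp\q?a;\G'\}\qquad\G'=\pp\q!e;\pp\q?e
\]
and $\M=\msg\pp a\q$. Then $\G\vdash\N$, $\G$ is bounded and $\G\pa\M$ is balanced. The session can perform $\pp\q!e$, but the required premise for $\pp\q?a;\G'\pa\emptyset$ is not derivable. The Progress theorem of~\cite{DGD23} remains true: it follows from Proposition~\ref{prop:weaker} and the next theorem.
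\end{remark}

\begin{theorem}[Progress]\label{thm:progress}
A session with a fair type has progress.
\end{theorem}
\begin{proof}
Every oracle is followed by the computation induced by some run. This computation is successful by Lemma~\ref{lem:fair}, so Proposition~\ref{prop:progress} applies.
\end{proof}

For the converse we give the participants turns, as in~\cite{DGD23,PY26}, and use defaults to skip those who must wait. Let $\pp_0,\dots,\pp_{n-1}$ be the players of the given network, with indices taken modulo $n$. Put $\rr(\N,i)=\End$ if $\N$ has no players. Otherwise let $P$ be the process of $\pp_i$ in $\N$, and put
\[
\rr(\N,i)=\begin{cases}
\rr(\N,i+1)&\text{if }P=\inact,\\
\pp_i\q!\{\la_j;\rr(\N_j,i+1)\}_{j\in J}&\text{if }P=\q!\{\la_j;P_j\}_{j\in J},\\
\q\pp_i?\{\la_j;\rr(\N_j,i+1)\}_{j\in J}\triangleright\rr(\N,i+1)&\text{if }P=\q?\{\la_j;P_j\}_{j\in J},
\end{cases}
\]
where $\N_j$ is $\N$ with $P$ replaced by $P_j$. The first clause applies fewer than $n$ times in a row, so these equations define a regular type. If the process of $\pp_i$ has $s_i$ distinct subterms, then $\rr(\N,0)$ has at most $n\prod_i s_i$.

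\begin{theorem}[Completeness]\label{thm:complete}
The following are equivalent for every session $\N\pa\M$.
\begin{enumerate}
\item $\N\pa\M$ has progress.
\item $\rr(\N,0)$ is a fair type of $\N\pa\M$.
\item $\N\pa\M$ has a fair type.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:progress} it remains to prove $(1)\Rightarrow(2)$. Each player of a network $\N'$ keeps its process until its turn comes, and then occurs in the type. So $\players(\rr(\N',i))=\players(\N')$, and the judgements $\rr(\N',i)\vdash\N'$ hold by coinduction.

Consider a run of $\rr(\N,0)\pa\M$. It cannot stop at an input: if the channel is empty the default applies, and otherwise its head is accepted, by Corollary~\ref{cor:stable}. So the run reaches $\End$ or is infinite. In the first case no player is left. In the second case every participant gets a turn infinitely often unless it terminates, and moves at its turn if it is enabled. In both cases the induced computation is just, hence successful by Proposition~\ref{prop:progress}. Lemma~\ref{lem:fair} concludes.
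\end{proof}

\section{Doing without Defaults}\label{sec:plain}

A plain type has to choose the next participant with finite memory and without inspecting the queue. In this section we show that this is possible for many communication patterns. We then find the patterns for which the conditions of~\cite{DGD23} suffice.

A \emph{topology} $H$ is a finite set of channels, seen as a directed graph. A session is \emph{over} $H$ if all outputs and inputs in its processes, and all messages in its queue, use channels of $H$. A \emph{cycle} of $H$ is a sequence $\pp_0,c_0,\dots,\pp_{k-1},c_{k-1}$ of $k\ge2$ distinct participants and distinct channels, with indices modulo $k$. Each $c_i$ is either $\pp_i\pp_{i+1}$, in which case it is \emph{forward}, or $\pp_{i+1}\pp_i$, in which case it is \emph{backward}. Reversing a cycle exchanges the two kinds. A cycle is \emph{directed} if all its channels are of the same kind. In particular, $\pp\q$ and $\q\pp$ form a directed cycle. A \emph{forest} is a topology without cycles.

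\subsection{Slack sets}

We shall keep most channels almost empty, and let the others grow. For a channel $\q\pp$, let $\Up(\q\pp)$ be the set of participants from which $\q$ can be reached by a directed path avoiding $\pp$. It contains $\q$ and does not contain $\pp$.

\begin{definition}[Slack set]
A set $U\subseteq H$ is a \emph{slack set} of $H$ if
\begin{itemize}
\item[(S1)] every cycle with a forward channel has a forward channel in $U$;
\item[(S2)] for every $c\in U$, no channel of $U$ has its receiver in $\Up(c)$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:slack}
The empty set is a slack set of any forest. In general, (S2) holds whenever all channels of $U$ have the same receiver.

Let $H$ consist of a tree directed away from its root $\ph$, together with any set $U$ of channels into $\ph$. Every cycle contains a channel of $U$. If it contains two, one of them is forward. If it contains one, the rest of the cycle is a path from the root, so the cycle is directed. Thus $U$ is a slack set. This covers all sessions with two participants, a server talking in both directions with any number of clients, unidirectional rings, and pipelines whose stages report to the first one.

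A topology with a single cycle also has a slack set. If the cycle is directed, take one of its channels. Otherwise take two of its channels with the same receiver.
\end{example}

Fix a slack set $U$ of $H$ and a session $\N_0\pa\M_0$ over $H$ with progress, whose players are $\pp_0,\dots,\pp_{n-1}$. We define a scheduler. Its \emph{state} $z=(\N,B,K,i)$ consists of
\begin{itemize}
\item the current network $\N$;
\item the restriction $B$ of the current queue to the channels outside $U$;
\item the set $K$ of channels in $U$ on which the latest communication was an output;
\item an index $i$ modulo $n$.
\end{itemize}
Initially $K=\emptyset$ and $i=0$. A channel $c\in U$ is \emph{guaranteed} in $z$ if $\M'(c)$ is non-empty for every queue $\M'$ over $H$ such that $\M'$ restricts to $B$ and $\N\pa\M'$ has progress. A participant is \emph{ready} in $z$ if its process is one of the following:
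\begin{itemize}
\item an output on a channel $c$ such that $c\in U$ or $B(c)$ is empty;
\item an input on a channel $c\notin U$ such that $B(c)$ is non-empty;
\item an input on a channel $c\in U$ that belongs to $K$ or is guaranteed.
\end{itemize}
By Corollary~\ref{cor:stable}, ready participants are enabled. A computation from $\N_0\pa\M_0$ is \emph{scheduled} if each step is made by the first ready participant $\pp_j$ in the list $\pp_i,\pp_{i+1},\dots$, after which the index becomes $j+1$. The state determines who moves, and the state and the communication determine the next state. Only finitely many states occur, since $|B(c)|\le\max(1,|\M_0(c)|)$.

\begin{lemma}\label{lem:sched}
Every maximal scheduled computation is successful.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a computation and let $\omega$ be an oracle it follows. By Proposition~\ref{prop:progress}, some successful $\tau$ follows $\omega$. Put $D=\{\pp\mid\sigma|\pp\ne\tau|\pp\}$. It suffices to prove that $D$ is empty, so suppose it is not.

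By Lemma~\ref{lem:kahn}, for $\pp\in D$ the history $\sigma|\pp$ is a finite proper prefix of $\tau|\pp$. Choose a point $t$ of $\sigma$ after which no member of $D$ moves. No $\pp\in D$ is ready at all points from some point on: if $\sigma$ is infinite, the index would eventually select $\pp$, and if $\sigma$ is finite, nobody is ready at its end. Let $c_\pp$ be the channel of the pending communication of $\pp$, and let $f(\pp)$ be the other endpoint of $c_\pp$. We show that $f(\pp)\in D$, distinguishing three cases.

\emph{(a) The pending communication is an output.} Then $c_\pp\notin U$. Moreover $c_\pp$ is non-empty at all points from $t$ on, since once empty it would stay empty and $\pp$ would stay ready. So some message on $c_\pp$ is never read in $\sigma$. It is read in $\tau$, hence $f(\pp)\in D$.

\emph{(b) It is an input and $c_\pp\notin U$.} Then $c_\pp$ is empty at all points from $t$ on, since otherwise $\pp$ would stay ready. As $\tau$ performs this input, $f(\pp)$ sends more messages in $\tau$ than in $\sigma$. Hence $f(\pp)\in D$.

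\emph{(c) It is an input and $c_\pp\in U$.} There is no output on $c_\pp$ after $t$, since it would put $c_\pp$ in $K$ forever. Choose a point $t_\pp\ge t$ at which $\pp$ is not ready, and let $\N\pa\M$ be the session there. Since $c_\pp$ is not guaranteed, there is a queue $\M'$, agreeing with $\M$ outside $U$, such that $\M'(c_\pp)$ is empty and $\N\pa\M'$ has progress.

Take a successful computation from $\N\pa\M'$ that continues to follow $\omega$. It contains an output on $c_\pp$ before the first move of $\pp$. Cut the computation just after that output, and keep only the moves of participants in $\Up(c_\pp)$. Call the result $\rho_\pp$. Every channel into $\Up(c_\pp)$ comes from $\Up(c_\pp)$ or from $\pp$, who has not moved. By (S2) every such channel is outside $U$, so it has the same content in $\M$ and $\M'$. Therefore $\rho_\pp$ is a computation from $\N\pa\M$.

The part of $\sigma$ up to $t_\pp$, followed by $\rho_\pp$, follows $\omega$ and has more outputs on $c_\pp$ than $\sigma$. By Lemma~\ref{lem:kahn}, $\tau$ also has more outputs on $c_\pp$ than $\sigma$. Hence $f(\pp)\in D$.

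So $f$ maps the finite set $D$ to itself without fixed points, and it has a periodic orbit $C$ of length at least two. The channels $c_\pp$, for $\pp\in C$, are distinct. Indeed, if two participants shared their pending channel, it would be both non-empty by (a) and empty by (b). Thus $C$ and these channels form a cycle of $H$. Its forward channels are those of case (a), and none of them is in $U$. By (S1) there are no forward channels, so all pending communications in $C$ are inputs.

Applying (S1) to the reversed cycle gives $\pp\in C$ with $c_\pp\in U$. The cycle is directed, so all other members of $C$ belong to $\Up(c_\pp)$. By (S2) they fall under case (b), and their pending channels are empty at $t_\pp$. Now $f(\pp)$ moves in $\rho_\pp$ and $\pp$ does not. The first member of $C$ to move in $\rho_\pp$ therefore reads from a channel that was empty and whose sender, also in $C$, has not moved. This is a contradiction.
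\end{proof}

\begin{theorem}[Completeness of plain types]\label{thm:slack}
Let $H$ have a slack set. A session over $H$ has progress if and only if it has a fair plain type.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:progress}. For the other, define a plain type $\G_z$ for each state $z$ occurring in a scheduled computation. If nobody is ready in $z$, put $\G_z=\End$. Otherwise $\G_z$ is the output or input of the selected participant. It has one branch for each label that some scheduled computation uses in state $z$, and this branch continues with the type of the next state. An output keeps all the labels of the process. These finitely many equations define regular types.

Let $\N_z$ be the network of $z$. Clearly $\players(\G_z)\subseteq\players(\N_z)$. Conversely, extend a scheduled computation reaching $z$ to a maximal one. By Lemma~\ref{lem:sched} each player of $\N_z$ moves in the extension, so it occurs in $\G_z$. In particular $\N_z$ has no players when $\G_z=\End$. Hence $\G_z\vdash\N_z$ for all $z$, by coinduction.

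If $z_0$ is the initial state, the runs of $\G_{z_0}\pa\M_0$ induce exactly the maximal scheduled computations. So this configuration is fair by Lemmas~\ref{lem:sched} and~\ref{lem:fair}.
\end{proof}

\subsection{The reach of boundedness and balancing}

The obstacle met in the running example arises on every cycle: balancing forbids a long queue at any point from which the type can reach $\End$.

\begin{theorem}\label{thm:forest}
The following are equivalent for a topology $H$.
\begin{enumerate}
\item $H$ is a forest.
\item Every session $\N\pa\M$ over $H$ with progress has a bounded plain type $\G\vdash\N$ such that $\G\pa\M$ is balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Use the construction of Theorem~\ref{thm:slack} with $U=\emptyset$. A state $z$ now contains the whole queue $B_z$. So every input in the type has a single branch, and the paths of $\G_z$ are exactly the runs of $\G_z\pa B_z$. By fairness and K\"onig's lemma there is $d$ such that, within $d$ steps of any of these runs, all players of $\G_z$ move and all messages of $B_z$ are read. The first fact gives boundedness. The second gives a derivation of $\rd(\G_z,B_z)$: follow the runs, keeping track of the messages of $B_z$ that are still unread, until none is left. Weak balancing follows from Proposition~\ref{prop:weaker}.

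$(2)\Rightarrow(1)$. Suppose that $H$ has a cycle with $k$ participants. We build a session on its channels, with empty queue. A participant is a \emph{source}, a \emph{relay} or a \emph{sink} if it sends on two, one or none of its two channels in the cycle. Let $\ps$ and $\pt$ be its neighbours, where a relay receives from $\ps$ and sends to $\pt$. Assign the processes
\[
\begin{array}{ll}
\text{source:}&O=\ps!\{a;\pt!a;O,\ e;\pt!e\}\\
\text{relay:}&F=\ps?\{a;\pt!a;F,\ e;\pt!e\}\\
\text{sink:}&I=\ps?\{a;\pt?\{a;I,\ e;D_\ps\},\ e;D_\pt\},\qquad\text{where }D_\px=\px?\{a;D_\px,\ e\},
\end{array}
\]
except for one participant $\pp_0$. If the cycle is not directed, $\pp_0$ is a source and has the process $O^+$ below. If it is directed, $\pp_0$ is any participant and has the process $F^+$:
\[
O^+=\ps!\{a;\pt!a;\pt!a;O^+,\ e;\pt!e\}\qquad\qquad F^+=\pt!a;\ps?a;\pt!\{a;F^+,\ e;D_\ps\}.
\]
For $k=2$ this is the running example.

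Every just computation is successful. In the non-directed case each source sends a word $a^je$ or $a^\omega$ on each of its channels, relays copy such words, and a sink reads any two such words entirely. In the directed case the relays return to $\pp_0$ everything it sends. Each input in the loop of $F^+$ is preceded by enough outputs, and $D_\ps$ reads whatever remains. So the session has progress.

Orient the cycle so that the channel from $\pp_0$ to its neighbour $\pt$ is forward. Let $\Phi$ be the number of messages on forward channels minus the number on backward channels. While no $e$ is sent, each participant repeats a loop. A complete iteration adds $1$ to $\Phi$ for $\pp_0$, and $0$ for the others. An incomplete iteration adds at least $-1$. So after $j$ iterations of $\pp_0$ the queue has at least $j-k$ messages.

Suppose that $\G$ is as in (2) and has $s$ distinct subterms. It is a fair type by Proposition~\ref{prop:weaker}. In the run that always chooses $a$, the participant $\pp_0$ iterates forever. This run therefore reaches some $\G'\pa\M'$ with at least $s$ messages. From there, choose $e$ at every choice. Only finitely many further messages are sent, so this run is finite and ends in $\End$. Hence $\G'$ has a finite path, and a shortest one has fewer than $s$ communications. By~\eqref{eq:read}, this contradicts $\rd(\G',\M')$.
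\end{proof}

\section{The Limits of Completeness}\label{sec:limits}

Theorem~\ref{thm:complete} uses a new constructor and an undecidable condition. We show that plain types do not suffice and that the degree of undecidability cannot be lowered. We then show that asynchronous subtyping does not give completeness either.

\subsection{Three participants}

The next session forces a type to know the length of one channel, when the labels it can still observe reveal only the sum of two lengths. Let $\N=\proc\pp P\pa\proc\q Q\pa\proc\pr R$, where
\[
\begin{array}{l@{\qquad}l}
P=\pr?\left\{\begin{array}{l}u;\q?a;\pr!a;\pr!a;\q!u;P\\ v;\q?a;\pr!a;\pr!a;\q!v;P\\ e;\pr!e;\q!e;P'\end{array}\right\}
&P'=\pr?\{a;\q?a;P',\ e;\pr!e\}\\[4ex]
Q=\pp?\left\{\begin{array}{l}u;\pr?a;\pp!a;\pr!u;Q\\ v;\pr?a;\pp!a;\pp!a;\pr!v;Q\\ e;\pr!e;Q'\end{array}\right\}
&Q'=\pr?\{a;\pp!a;Q',\ e\}\\[4ex]
R=\pp!\left\{\begin{array}{l}u;\q?u;\pp?a;\q!a;\q!a;R\\ v;\q?v;\pp?a;\q!a;R\\ e;\q?e;R'\end{array}\right\}
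&R'=\pp?\{a;\pp!a;R',\ e;\pp!e;\pp?e;\q!e\}.
\end{array}
\]
For $m,n\ge1$, let $\M_{m,n}$ hold $a^m$ on $\pr\q$, $a^n$ on $\q\pp$, $a^{m+n}$ on $\pp\pr$, and nothing else.

\begin{theorem}\label{thm:three}
The session $\N\pa\M_{1,1}$ has progress, but there is no plain $\G\vdash\N$ such that $\G\pa\M_{1,1}$ is weakly balanced.
\end{theorem}
\begin{proof}
From $\N\pa\M_{m,n}$, the label chosen by $\pr$ travels along $\pr\pp$, $\pp\q$ and $\q\pr$, and exactly one participant is enabled at each step. If the label is $u$, this \emph{round} ends in $\N\pa\M_{m+1,n}$. If it is $v$, the round ends in $\N\pa\M_{m,n+1}$. If it is $e$, then just after the output $\q\pr!e$ the session is
\[
T_{m,n}=\proc\pp{P'}\pa\proc\q{Q'}\pa\proc\pr{\q?e;R'}\pa\M_{m,n}\cdot\msg\pp e\pr\cdot\msg\q e\pr .
\]
All outputs in $T_{m,n}$ are singletons, and $T_{m,n}$ has the following terminating computation. First $\q$ forwards its $m$ labels to $\q\pp$. Then $\pr$ reads $e$ from $\q$ and copies $a^{m+n}e$ from $\pp\pr$ to $\pr\pp$. Then $\pp$ reads this word together with the $m+n$ labels on $\q\pp$, and sends $e$ to $\pr$. Finally $\pr$ reads this $e$ and sends $e$ to $\q$, who reads it. An infinite sequence of $u$ and $v$ rounds is also successful, because each round contains an input on each of the six channels. So $\N\pa\M_{1,1}$ has progress by Proposition~\ref{prop:progress}.

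Suppose that $\G\vdash\N$ is plain and $\G\pa\M_{1,1}$ is weakly balanced. Consider the run in which $\pr$ chooses $u$ for $m-1$ times, then $v$ for $n-1$ times, and then $e$. It cannot stop while there are players, and its steps are forced. So it passes through $T_{m,n}$, at some subterm $\G_{m,n}$ of $\G$. For large $k$ there are more pairs $(m,n)$ with $m+n=k$ than subterms. Hence $\G_{m,n}=\G_{m',n'}$ for some pairs with $m+n=m'+n'=k$ and $m<m'$.

Let $\xi$ and $\xi'$ be the unique runs of this subterm with the queues of $T_{m,n}$ and $T_{m',n'}$. By Lemma~\ref{lem:kahn} both are finite, so by weak balancing both end in $\End\pa\emptyset$. In particular $\xi$ contains the output $\pr\q!e$. Let $\xi_0$ be the part of $\xi$ before this output.

We claim that $\xi_0$ is also a prefix of $\xi'$. Suppose the two runs agree up to some point inside $\xi_0$, so that they are at the same subterm. If this is an output, it has only one label. If it is an input, it succeeds in both runs, by weak balancing. At this point the channels $\pr\q$ and $\q\pp$ contain only labels $a$ in both runs, and every other channel has the same content in both. So the two runs read the same label, and the claim follows.

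The output $\pr\q!e$ can only occur after $\pp$ has terminated. So $\xi_0$ contains all the $k$ inputs of $\pp$ on $\q\pp$. As $\xi_0$ is possible from $T_{m,n}$, it contains at most $m$ inputs on $\pr\q$, hence at most $m$ outputs on $\q\pp$. Starting from $T_{m',n'}$, it then finds at most $n'+m<k$ messages to read on $\q\pp$. This is a contradiction.
\end{proof}

The initial messages are inessential. One can start from the empty queue and prefix the processes with the outputs that produce $\M_{1,1}$. After a first round $u$ the session is then necessarily $\N\pa\M_{2,1}$, and the argument goes through with $m\ge2$.

\begin{corollary}
Fair plain types are complete for the sessions with at most $n$ participants if and only if $n\le2$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:slack}, Example~\ref{ex:slack}, Theorem~\ref{thm:three} and Proposition~\ref{prop:weaker}.
\end{proof}

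\begin{remark}\label{rem:any}
No other well-formedness condition on plain types avoids Theorem~\ref{thm:three} while keeping Subject Reduction. Suppose that Theorem~\ref{thm:sr} holds with fairness replaced by membership in a set $\mathcal W$ of plain configurations, for our transition system or that of~\cite{DGD23}. Let $\G\vdash\N$, let $\G\pa\M\in\mathcal W$, and let $\N\pa\M$ have progress. A top step is the only transition of its configuration with that label, so runs of $\G\pa\M$ stay in $\mathcal W$. A plain configuration without top steps has no transitions at all. Then the corresponding session has none either, so it is terminated. Hence $\G\pa\M$ is weakly balanced.
\end{remark}

\subsection{The degree of progress}

We extend the encoding of queue machines used in~\cite{BCZ17,DGD23} by one observer. A \emph{queue machine} has a finite set $X$ of states, a finite alphabet $\Gamma$ and a map $\delta\colon X\times\Gamma\to X\times\Gamma^*$. It moves from $(x,aw)$ to $(y,ww')$ when $\delta(x,a)=(y,w')$, and it stops on the empty word. Queue machines effectively simulate Turing machines~\cite{Kozen97}, and the infinity problem for recursively enumerable sets is $\Pi^0_2$-complete~\cite{Soare87}. A machine can enumerate such a set and enter a special state at each new element. So it is $\Pi^0_2$-hard to decide whether a queue machine, from a given configuration, enters a given state $f$ infinitely often.

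\begin{theorem}\label{thm:pi2}
Progress is $\Pi^0_2$-complete, already for sessions over $\{\pp\q,\q\pp,\pp\pr\}$. Fairness of configurations is also $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
By K\"onig's lemma, progress has the following form. For every session reachable in lockstep there is $d$ such that its waiting participants and head messages are served in every lockstep sequence that has length $d$, or is shorter and complete. This is a $\Pi^0_2$ statement. Fairness has the same form, with runs in place of lockstep sequences.

For hardness, take a queue machine and a state $f$. Give $\q$ the process $Q=\pp?\{a;\pp!a;Q\}_{a\in\Gamma}$ and $\pr$ the process $R=\pp?\ok;R$. For each state $x$, let $P_x$ be an input from $\q$ with a branch for each $a\in\Gamma$. If $\delta(x,a)=(y,w')$, this branch sends the letters of $w'$ to $\q$, sends $\ok$ to $\pr$ if $y=f$, and continues as $P_y$. For the initial configuration $(x,w)$, give $\pp$ the process $P_x$ and put $w$ on $\q\pp$.

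All outputs are singletons, so there is only one oracle. Consider the computation in which $\q$ and $\pr$ deal with each message at once. It is just, and it reproduces the moves of the machine, whose word is stored on $\q\pp$. It is successful exactly when $\pr$ receives infinitely many messages, that is, when $f$ is entered infinitely often. By Proposition~\ref{prop:progress} this is equivalent to progress. Finally, Theorem~\ref{thm:complete} reduces progress to fairness, since $\rr(\N,0)$ is computable.
\end{proof}

Suppose that a type system accepts a session when there is a finite object satisfying a co-semidecidable condition. The system of~\cite{DGD23} is of this kind. The accepted sessions then form a $\Sigma^0_2$ set, so the system cannot be both sound and complete, even on the topology of Theorem~\ref{thm:pi2}.

\subsection{Asynchronous subtyping}

A \emph{standard} global type is a regular term built from $\End$ and $\px\to\py\{\la_i;\G_i\}_{i\in I}$. We require each participant of each subterm to occur within bounded depth on all paths of that subterm. (This is called balancedness in~\cite{PMY25,PY26}.) Local types have the syntax of our processes. A network is \emph{standardly typable} if there is a standard type $\G$ such that $P_\px\leqslant T_\px$ for every participant $\px$. Here $P_\px$ is the process of $\px$, $T_\px$ is a projection of $\G$ on $\px$ with coinductive full merging~\cite{PMY25}, and $\leqslant$ is the precise asynchronous subtyping of~\cite{GPPSY21}. We use three facts about this system.
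\begin{itemize}
\item[(F1)] A standardly typable network with the empty queue is live~\cite[Theorem~13]{PMY25}. Liveness, as defined in~\cite{GPPSY21}, is condition (2) of Proposition~\ref{prop:progress}.
\item[(F2)] Follow a finite path of $\G$ to a subterm $\G'$. The communications of this path involving $\px$ can be followed in $T_\px$, and lead to a subterm $T'$. If $\px$ does not occur in $\G'$, then $T'=\inact$. If $\G'$ starts with $\px\to\py$, then $T'$ is an output to $\py$ with the same labels. If $\G'$ starts with $\py\to\px$, then $T'$ is an input from $\py$ with at least those labels.
\item[(F3)] Let $P\leqslant T$, where all outputs of $P$ are singletons, and select one branch at each input node of the tree $T$. Then there are a maximal path $W$ of $P$ and a maximal path $W'$ of $T$ such that: $W'$ uses only selected input branches; $W$ and $W'$ carry the same sequence of labels on each channel; and every input preceding an output in $W$ also precedes it in $W'$.
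\end{itemize}
Fact (F2) holds because merging preserves the labels of outputs and takes unions of the labels of inputs. In (F3), the definition of $\leqslant$ supplies paths $W$ and $W'$ related by the refinement of~\cite{GPPSY21}. That relation preserves the order on each channel, loses no action, and never lets an input overtake an output.

\begin{theorem}\label{thm:sub}
Every standardly typable network has a fair type with the empty queue. There is a network with three participants that has a fair plain type with the empty queue and is not standardly typable.
\end{theorem}
\begin{proof}
The first claim follows from (F1) and Theorem~\ref{thm:complete}. For the second, take $\proc\pp{\q!b;P}\pa\proc\q Q\pa\proc\pr R$ with
\[
P=\q?\{a;\q!a;P,\ b;\pr!\ok;\q!a;\q!b;P\}\qquad Q=\pp?\{a;\pp!a;Q,\ b;\pp!b;Q\}\qquad R=\pp?\ok;R.
\]
All outputs are singletons. In a just computation both $\pp\q$ and $\q\pp$ carry the word $b\,ab\,aab\,aaab\cdots$, and $\pp\pr$ carries $\ok^\omega$. We call these the \emph{expected} labels. This computation is successful, so the session has a fair plain type by Theorem~\ref{thm:slack} and Example~\ref{ex:slack}. In the history of $\pp$, the $k$-th $\ok$ is preceded by $k(k+1)/2$ inputs.

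Suppose that a standard $\G$ types the network. At each input node of each $T_\px$, select the label expected at that position of that channel if it is offered, and any label otherwise. Let $W_\px$ and $W'_\px$ be given by (F3). We build an infinite path of $\G$ that carries expected labels and whose restriction to each $\px$ is a prefix of $W'_\px$.

Suppose the path has reached $\G'$. Since $W'_\pr$ is an infinite sequence of inputs of $\ok$, fact (F2) shows that $\pr$ occurs in $\G'$. So $\G'=\px\to\py\{\la_i;\G_i\}_{i\in I}$ for some $\px,\py$. By (F2), $W'_\px$ continues with an output $\py!\la_h$, where $h\in I$. The inputs preceding this output in $W_\px$ also precede it in $W'_\px$, so they carry expected labels. The process of $\px$ is deterministic, hence $\la_h$ is expected too. By (F2) again, $T_\py$ offers $\la_h$ at this point. So $\la_h$ was selected, and $W'_\py$ continues with $\px?\la_h$. We extend the path to $\G_h$.

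The participant $\pr$ occurs in every subterm on this path, and $\G$ is regular. So there is $d$ such that the $k$-th $\ok$ lies among the first $dk$ communications, for all $k$. By (F3) this $\ok$ is preceded by at least $k(k+1)/2$ inputs of $\pp$. This is impossible for large $k$.
\end{proof}

\section{Related and Future Works}\label{sec:related}

The calculus, plain types and their typing rules are those of~\cite{DGD23}, which develops the split communications of~\cite{CDG21}. Compared with that paper, the Progress theorem now has a weaker hypothesis and a converse, and the range of the original hypothesis is determined. Theorem~\ref{thm:sub} carries out, for fair types, the comparison with asynchronous subtyping that~\cite{DGD23} left as future work. By Proposition~\ref{prop:weaker}, any sound algorithm for balancing, combined with the decidable test for boundedness, is a sound algorithm for fairness.

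Later systems with split communications pursue other aims. The system of~\cite{BDL24} guarantees properties for a subset of the participants, and gains decidability by requiring each cycle to restore the queue. The system of~\cite{BD26} handles mixed choice, with types that may branch over the enabled communications of several participants. Both ensure that a waiting participant \emph{can} eventually move, whereas progress asks that it does so in every just computation.

Completeness for synchronous sessions is proved in~\cite{GHH21,PY26}. The link between justness and completeness is due to~\cite{GHH21}, and round-robin constructions of types appear in~\cite{DGD23,PY26}. The complete projection of~\cite{LSWZ23} concerns the opposite question, namely which given global types have an implementation.

Our scheduler draws on ideas from communicating automata and dataflow networks. Running two machines so that one channel stays short goes back to Gouda and Yu~\cite{GY84}. Forests, and runs in which messages are read at once, play a central role in reachability analysis~\cite{LMP08,HLMS12}. Deadlocks caused by bounding the channels of a Kahn network are studied by Parks~\cite{Parks95}, and schedules that keep buffers bounded in the presence of choices by Darondeau et al.~\cite{DGTY10}. Our problem differs from these last two in that channels may be unbounded, while the scheduler must have finite memory and serve every participant and message.

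One question remains open. We know exactly for which numbers of participants fair plain types are complete, but for individual topologies slack sets give only a sufficient condition. We do not know whether it is necessary, for instance whether plain types are complete over $\{\pp\q,\q\pp,\pp\pr,\q\pr\}$. It would also be useful to have an algorithm for fairness that accepts sessions like our running example, which lie beyond every test for balancing.

\end{document}
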